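# Obstacles to Integrability in the Perturbed NLS Equation and the Radiation of Colliding Solitons

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The perturbed NLS equation keeps an integrable Normal Form if its obstacle to integrability is moved into a non-polynomial correction to the solution. Zarmi did this through second order and concluded that, for multiple-soliton solutions, the correction decays exponentially away from the collision. Here the correction is determined for a first obstacle of any order $n$. It consists of a shift of the soliton parameters and a dispersive wave. For each $N\ge2$ there are only two possibilities. Either the obstacle can be chosen to vanish identically on $N$-soliton solutions, or almost every collision of $N$ solitons emits a nonzero wave. The first possibility is excluded for $n<N^2+3N-2$, and it occurs in every order from $N^2+3N-2$ onwards. Thus two-soliton collisions detect all obstacles through seventh order, but not all those of eighth order. For the second-order obstacle, every two-soliton collision radiates, whatever the amplitudes, relative velocity and phases. The correction then decays as $t^{-1/2}$, and not exponentially.

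## 1. Introduction

Solitons of the NLS equation collide without emitting radiation [2, 3]. A small perturbation of the equation can be analyzed by a Near Identity Transformation (NIT), which aims at a Normal Form (NF) built from the symmetries of the unperturbed equation [4-7]. This succeeds in first order. In second order it requires that a combination $\Gamma$ of the coefficients of the perturbation vanish [5, 6].

Zarmi [1] kept the NF integrable for $\Gamma\neq0$ by adding a non-polynomial term $\xi(t,x)$ to the NIT. This term is driven by a "canonical" obstacle, which vanishes on single solitons (see also [8]) and is therefore localized at the collision. From this localization it was inferred that $\xi$ decays exponentially in all directions. Other studies of perturbed NLS collisions treat limiting regimes. Radiation has been computed for fast collisions [9, 10], a small soliton has been shown to split on a large one [11], and slow collisions of equal solitons are almost elastic [12]. For the KdV equation, Hiraoka and Kodama [7] computed the inelastic effects of the second-order obstacle. They also found a fourth-order obstacle that does not affect two-soliton solutions.

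This work decides, in every order and for every number $N\ge2$ of solitons, which obstacles of the perturbed NLS equation generate radiation. An obstacle fails to radiate in all $N$-soliton collisions only if the freedom in the NIT can make it vanish on these solutions. Such obstacles first exist in order $N^2+3N-2$ (Theorem 1). The second-order obstacle radiates in every two-soliton collision (Theorem 2). Hence the construction of [1] extends to a first obstacle of any order, but its conclusion about decay must be replaced by Eq. (4.4) below. No soliton parameter is assumed to be large or small.

The amplitude of the radiation is a double integral over the collision. We prove that it is nonzero by finding poles of its analytic continuation. These arise from the scattering of soliton tails by another soliton. Tails were used to prove inelasticity for the quartic KdV equation by Martel and Merle [13], and by Liu and Yang [14], who isolate one tail term and detect it as a pole of a Laplace transform. The link between obstacles and resonances of linear waves goes back to Zakharov and Schulman [15]. As in [1], the statements concern the coefficients of the expansion in the small parameter.

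## 2. NLS equation

### 2.1 Solutions

The unperturbed equation is

$$\varphi_t=F_0[\varphi]\equiv i\varphi_{xx}+2i|\varphi|^2\varphi . \tag{2.1}$$

For $p=1,\dots,N$, let $\lambda_p=V_p+ik_p$ and $\mu_p=\bar\lambda_p$, with $k_p>0$. Soliton $p$ has amplitude $k_p$ and velocity $2V_p$. *The velocities are always assumed distinct.* Put

$$\theta(\kappa)=\kappa x-\kappa^2t,\qquad E_p=c_pe^{i\theta(\lambda_p)},\qquad \mathbf e_p=(E_p,-1)^T .$$

The constants $c_p\ne0$ fix the positions and phases. With $G_{p'p}=\mathbf e_{p'}^\dagger\mathbf e_p/(\lambda_p-\mu_{p'})$, the $N$-soliton and its dressing matrix are

$$\varphi=-i\sum_{p,p'}E_p(G^{-1})_{pp'},\qquad M(\kappa)=I-\sum_{p,p'}\frac{\mathbf e_p(G^{-1})_{pp'}\mathbf e_{p'}^\dagger}{\kappa-\mu_{p'}} . \tag{2.2}$$

The following facts are standard [2, 3, 17]. The matrix $\Psi=Me^{i\theta\sigma_3/2}$ solves the Lax pair

$$\Psi_x=\begin{pmatrix}i\kappa/2&\varphi\\-\bar\varphi&-i\kappa/2\end{pmatrix}\Psi,\qquad 
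\Psi_t=\begin{pmatrix}i|\varphi|^2-i\kappa^2/2&i\varphi_x-\kappa\varphi\\ i\bar\varphi_x+\kappa\bar\varphi&i\kappa^2/2-i|\varphi|^2\end{pmatrix}\Psi . \tag{2.3}$$

One has $|\varphi|^2=\partial_x^2\log\det G$ and $\det M=\Delta(\kappa)\equiv\prod_p(\kappa-\lambda_p)/(\kappa-\mu_p)$. The matrix $M$ is unitary for real $\kappa$. It is diagonal when every $E_p$ is $0$ or $\infty$, with $M_{22}=1$ at $x=-\infty$ and $M_{22}=\Delta$ at $x=+\infty$. When all but one of the $E_p$ are $0$ or $\infty$, $\varphi$ is a single soliton.

Two special cases follow from Cauchy's determinant. For small $E_p$,

$$\varphi=\sum_pg_pE_p+O(|E|^3),\qquad g_p=-i\,\frac{\prod_{p'}(\lambda_p-\mu_{p'})}{\prod_{p'\ne p}(\lambda_p-\lambda_{p'})}. \tag{2.4}$$

For $E_2=\dots=E_N=0$, $\det G$ equals $1+z$ times a Cauchy determinant, where

$$z=r|E_1|^2\equiv e^{-2y},\qquad r=\prod_{p\ge2}\frac{(\lambda_1-\mu_p)(\mu_1-\lambda_p)}{(\lambda_1-\lambda_p)(\mu_1-\mu_p)} .$$

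In this case

$$\varphi=\frac{g_1E_1}{1+z},\qquad M_{22}=\frac{\kappa-V_1-ik_1\tanh y}{\kappa-\mu_1}\prod_{p\ge2}\frac{\kappa-\lambda_p}{\kappa-\mu_p}. \tag{2.5}$$

The matrix $iG$ is the Gram matrix of the functions $\mathbf e_pe^{i\lambda_ps}$, $s>0$, so it is invertible. Eq. (2.2) is unchanged when the $\mathbf e_p$ are rescaled, if $\varphi$ is written as $-i\lim_{\kappa\to\infty}\kappa M_{12}$. Hence $\varphi$ and the coefficients of $M$ belong to the algebra $\mathcal A$ of real-analytic functions of $(E_1,\dots,E_N)\in(\mathbb{CP}^1)^N$. This algebra is closed under $\partial_x$ and $\partial_t$. A function has *charge* $d$ if it is multiplied by $e^{id\chi}$ when all the $E_p$ are multiplied by $e^{i\chi}$.

For $N\ge2$, denote by $(p,\pm)$ the half-line $x=2V_pt$, $\pm t>0$. Along it, for each $p'\ne p$, one of the functions $E_{p'}$, $1/\bar E_{p'}$ tends to zero. Call this one the *tail* $\eta_{p'}$. It is proportional to $e^{i\theta(\kappa_{p'})}$, with $\kappa_{p'}=\lambda_{p'}$ or $\mu_{p'}$, respectively.

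Let $U_{p,\pm}$ be a sector that contains the half-line and reaches almost to the two neighboring half-lines. These sectors overlap and cover the plane. Put $|X|=|x|+|t|$. In $U_{p,\pm}$ all tails are $O(e^{-c|X|})$ for some $c>0$. For $w\in\mathcal A$ and any $L$, Taylor's theorem gives there

$$w=\sum_{|a|+|b|<L}f_{ab}(E_p,\bar E_p)\,\eta^a\bar\eta^{\,b}+O(e^{-cL|X|}). \tag{2.6}$$

Here $a,b$ are multi-indices and the $f_{ab}$ are bounded. All derivatives of the remainder obey the same estimate.

### 2.2 Symmetries and conservation laws

Let $D=-i\partial_x$, and give $D^j\varphi$ and its conjugate the weight $j+1$. Let $\mathcal P_j$ be the space of polynomials in these quantities that have real coefficients, charge one and weight $j$. The commuting symmetries of Eq. (2.1) are normalized as $S_l=iD^l\varphi+\dots\in i\mathcal P_{l+1}$, so that $F_0=-S_2$.

By Eq. (2.3), $M_{12}/M_{22}$ obeys a Riccati equation, which yields

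$$\frac{M_{12}}{M_{22}}=i\sum_{j\ge0}\frac{\gamma_j}{\kappa^{j+1}},\qquad \gamma_0=\varphi,\qquad\gamma_{j+1}=D\gamma_j-\bar\varphi\sum_{l+l'=j-1}\gamma_l\gamma_{l'} . \tag{2.7}$$

Thus $\gamma_j\in\mathcal P_{j+1}$ equals $D^j\varphi$ plus nonlinear terms, and the $\gamma_j$ can replace the $D^j\varphi$ as variables. On an $N$-soliton, $M_{12}/M_{22}$ is rational of degree at most $N$. By partial fractions, at each point $(x,t)$ the sequence $\gamma_j$ has the form

$$\gamma_j=\sum_{p=1}^NC_p\,z_p^{\,j}, \tag{2.8}$$

or is a limit of such sequences.

The densities $\rho_j=\operatorname{Re}(\bar\varphi\gamma_j)$ are conserved by all the flows $S_l$. Their primitives $q_j=\int_{-\infty}^x\rho_j\,dx$ belong to $\mathcal A$, because $\partial_x\log M_{22}=-\bar\varphi M_{12}/M_{22}$.

### 2.3 Linearized equation

Define

$$\mathcal L\xi=\xi_t-i\xi_{xx}-2i\left(2|\varphi|^2\xi+\varphi^2\bar\xi\right).$$

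For any $\xi(t,x)$, Eq. (2.3) gives

$$\Psi_{22}^2\,\mathcal L\xi+\Psi_{12}^2\,\overline{\mathcal L\xi}
=\partial_t\left(\xi\Psi_{22}^2+\bar\xi\Psi_{12}^2\right)
-i\partial_x\left(\xi_x\Psi_{22}^2-\xi(\Psi_{22}^2)_x-\bar\xi_x\Psi_{12}^2+\bar\xi(\Psi_{12}^2)_x\right). \tag{2.9}$$

We use the completeness of the squared eigenfunctions [16, 17]. Let $\partial_j\varphi$ be the derivatives of the $N$-soliton with respect to its $4N$ real parameters. At each $t$, every Schwartz function $\xi$ has the expansion

$$\xi=\sum_j\zeta_j\,\partial_j\varphi+\frac1{2\pi}\int_{\mathbb R}\left(\Delta^{-2}B\,\Psi_{11}^2-\overline{\Delta^{-2}B\,\Psi_{21}^2}\right)d\kappa,\qquad B=\int\left(\xi\Psi_{22}^2+\bar\xi\Psi_{12}^2\right)dx . \tag{2.10}$$

The real numbers $\zeta_j$ are linear combinations, with constant coefficients, of the integrals $\operatorname{Im}\int\bar\xi\,\partial_{j'}\varphi\,dx$. The functions $\partial_j\varphi$ and $C\Psi_{11}^2-\overline{C\Psi_{21}^2}$, with $C\in\mathbb C$, are annihilated by $\mathcal L$.

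## 3. NF analysis of the perturbed NLS equation in any order

### 3.1 The first obstacle

The perturbed equation is

$$\psi_t=F_0[\psi]+\sum_{n\ge1}\varepsilon^nF_n[\psi],\qquad F_n\in i\mathcal P_{n+3}. \tag{3.1}$$

For $n=1,2$ these are the perturbations of [1], with real coefficients. The new terms available in order $n$ of the NIT are

$$Y=Y_{\rm loc}+\sum_{j+l=n-1}c_{jl}\,q_jS_l,\qquad Y_{\rm loc}\in\mathcal P_{n+1},\quad c_{jl}\in\mathbb R . \tag{3.2}$$

With time derivatives evaluated by Eq. (2.1), $\mathcal LY$ belongs to $i\mathcal P_{n+3}$ and has no linear term. For the nonlocal terms this holds because $\partial_tq_j$ is local and

$$\mathcal L(q_jS_l)=(\partial_tq_j)S_l-2i\rho_j\partial_xS_l-i(\partial_x\rho_j)S_l . \tag{3.3}$$

Call $Q\in i\mathcal P_{n+3}$ *removable* if $Q=\mathcal LY+\alpha S_{n+2}$ with $\alpha$ real. Call it an *obstacle* otherwise. Two polynomials are *equivalent* if their difference is removable.

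Either a NIT brings Eq. (3.1) to an integrable NF in all orders, or it brings it to

$$\varphi_t=F_0+\sum_{1\le j<n}\varepsilon^j\alpha_jS_{j+2}+\varepsilon^nQ+O(\varepsilon^{n+1}), \tag{3.4}$$

where $Q$ is an obstacle. The Appendix shows that this first obstacle is a local polynomial, although the NIT is not local.

### 3.2 Symbols

A polynomial of charge one and degree $2m+1$ is described by its *symbol*, denoted by a hat. Replace the $m+1$ factors $D^j\varphi$ by $j$-th powers of $u_0,\dots,u_m$, and the $m$ factors $\overline{D^j\varphi}$ by $j$-th powers of $v_1,\dots,v_m$. Then symmetrize in each set of variables. If $Y$ is local of degree $2m+1\ge3$, the lowest part of $\mathcal LY$ has the symbol $i\Omega_m\hat Y$, where

$$\Omega_m=\Big(\sum u_j-\sum v_j\Big)^2-\sum u_j^2+\sum v_j^2 . \tag{3.5}$$

**Lemma 1.** *Every $Q\in i\mathcal P_{n+3}$ is equivalent to a polynomial without linear and cubic terms. If the lowest part of $Q$ has degree $2m+1\ge5$ and its symbol is not divisible by $\Omega_m$, then $Q$ is an obstacle.*

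*Proof.* The linear term is removed by $S_{n+2}$. We have $\Omega_1=2(u_0-v_1)(u_1-v_1)$. Hence a cubic symbol is divisible by $\Omega_1$ exactly when it vanishes at $u_1=v_1$. At $u_1=v_1$, the cubic symbols of $\mathcal L(D^n\varphi)$ and $\mathcal L(q_jS_l)$ are

$$-4i\,v_1^n\qquad\text{and}\qquad i\,u_0^l\,v_1^j\,(u_0-v_1).$$

Up to the factor $i$, they form a basis of the real forms of degree $n$ in $(u_0,v_1)$. This proves the first statement.

Now let $Q=\mathcal LY+\alpha S_{n+2}$ have no linear or cubic term. Then $\alpha=0$. By the independence of this basis, $Y$ is local and has no linear term. The lowest symbol of $Q$ is therefore a multiple of $\Omega_m$. ∎

### 3.3 "Canonical" obstacles

Following [1], call $Q$ *canonical* if it vanishes on all single solitons. A canonical $Q$ has no linear term, as one sees from the tail of a soliton. On an $N$-soliton it decays exponentially in $|X|$ with all its derivatives, by Eq. (2.6) with $L=1$.

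In second order, the canonical obstacle of [1] is $\Gamma R/6$, where

$$R=i\left(|\varphi|^2\varphi_{xx}-\bar\varphi\varphi_x^2+|\varphi|^4\varphi\right)=-i\bar\varphi\,(\gamma_0\gamma_2-\gamma_1^2). \tag{3.6}$$

The number $\Gamma$ is given by Eq. (3.7) of [1]. For example, $\Gamma=18\alpha^2+4\beta$ when $F_1=\alpha\psi_{xxx}$ and $F_2=i\beta|\psi|^4\psi$.

**Lemma 2.** *In every order, each $Q\in i\mathcal P_{n+3}$ is equivalent to a canonical polynomial.*

*Proof.* On a single soliton put $T=k\tanh y$, $\rho=|\varphi|^2=k^2-T^2$ and $\ell=V+iT$. Then $T_x=\rho$ and $\gamma_j=\varphi\ell^j$. Let $\mathcal R=\mathbb R[\ell,\bar\ell,\rho]=\mathbb R[V,iT,k^2]$. After its linear term is removed, $Q$ restricts to an element of $i\rho\varphi\mathcal R$. For $f\in\mathcal R$, substitution gives

$$\mathcal L(\varphi f)=-i\rho\varphi\left(\rho f_{TT}-4Tf_T+4\operatorname{Re}f\right).$$

For $f=(iT)^j$ the bracket is $-(j-1)(j+4)(iT)^j$ if $j$ is even, and $-j(j+3)(iT)^j$ if $j$ is odd, up to a real multiple of $k^2(iT)^{j-2}$. None of these leading coefficients vanishes. Hence $Q=\mathcal L(\varphi f)$ on single solitons, for some $f\in\mathcal R$ of weight $n$.

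It remains to realize $\varphi f$ by Eq. (3.2), modulo the kernel of $\mathcal L$. The nonlinear local terms give all of $\rho\varphi\mathcal R$. Next,

$$q_j=\frac{\ell^{j+1}-\bar\ell^{\,j+1}}{2i(j+1)}+\text{a real constant},$$

and a real constant times $S_l$ lies in the kernel. Modulo these contributions, $\gamma_n$ and $q_jS_l$ give $\varphi\ell^n$ and nonzero real multiples of $\varphi(\ell^{j+1}-\bar\ell^{\,j+1})\ell^l$. These span the forms of degree $n$ in $(\ell,\bar\ell)$, multiplied by $\varphi$. ∎

## 4. Radiation generated by an obstacle

### 4.1 The non-polynomial correction

Take the obstacle in Eq. (3.4) in canonical form. As in [1], it is shifted out of the NF by adding $\varepsilon^n\xi(t,x)$ to the NIT. In order $\varepsilon^n$ this requires

$$\mathcal L\xi=Q[\varphi], \tag{4.1}$$

where $\varphi$ is the $N$-soliton. Define the *radiation amplitude*

$$A(\kappa)=\iint e^{-i\theta(\kappa)}\left(Q\,M_{22}^2+\bar Q\,M_{12}^2\right)dx\,dt . \tag{4.2}$$

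It is a Schwartz function and is analytic near the real axis. So either $A\equiv0$, or its real zeros are isolated.

**Lemma 3.** *Eq. (4.1) has a solution that tends to zero exponentially as $t\to-\infty$. As $t\to+\infty$, uniformly in $x$, this solution obeys*

$$\xi=\sum_j\zeta_j^+\partial_j\varphi+WM_{11}^2-\overline{WM_{21}^2}+O(t^{-3/2}),\qquad W=\frac{e^{ix^2/4t}}{\sqrt{4\pi it}}\,\frac{A}{\Delta^2}. \tag{4.3}$$

*Here the $\zeta_j^+$ are constants, and $A$, $\Delta$, $M$ are evaluated at $\kappa=x/2t$. In particular, for real $\kappa\ne V_1,\dots,V_N$,*

$$\sqrt t\,|\xi(t,2\kappa t)|\to\frac{|A(\kappa)|}{2\sqrt\pi},\qquad 
\Big\|\xi-\sum_j\zeta_j^+\partial_j\varphi\Big\|_{L^2}^2\to\frac1{2\pi}\int|A|^2d\kappa . \tag{4.4}$$

*If $A\not\equiv0$, no solution of Eq. (4.1) decays exponentially in $|X|$.*

*Proof.* Expand $Q$ by Eq. (2.10), and integrate its coefficients from $-\infty$ to $t$. The resulting $\zeta_j(t)$ and $B(\kappa,t)$ define a solution $\xi$, because the basis functions solve the homogeneous equation. Since $Q$ decays exponentially, $\zeta_j\to\zeta_j^+$ and $B\to A$ exponentially fast, the latter in every Schwartz seminorm.

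The entries of $M$ are finite sums of bounded functions of $(x,t)$, multiplied by $1$ or by $(\kappa-\mu_p)^{-1}$. So the integral in Eq. (2.10) is a finite sum of bounded functions times free Schrödinger waves or their conjugates. Stationary phase gives Eq. (4.3), with an error $O(t^{-1})$ in $L^2$. Away from the soliton lines, $\partial_j\varphi$ and $M_{21}$ tend to zero exponentially and $|M_{11}|\to1$. This gives Eq. (4.4).

Finally, suppose some solution decays exponentially. Integrate Eq. (2.9) against a widening cutoff function, moving all derivatives off $\xi$. The result is $A=0$. ∎

The first term in Eq. (4.3) is a shift of the soliton parameters. The following two theorems decide when the wave is present.

**Theorem 1.** *Let $Q\in i\mathcal P_{n+3}$ be canonical, and let $N\ge2$. Exactly one of the following holds.*

*(a) $Q$ is equivalent to a polynomial that vanishes on all $N$-solitons. Then $A\equiv0$ for each of them, and Eq. (4.1) has a solution of the closed form (3.2).*

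*(b) $A\not\equiv0$ for all amplitudes and velocities outside a set of measure zero, whatever the positions and phases.*

*If $n<N^2+3N-2$, every obstacle is in case (b). For every $n\ge N^2+3N-2$, there are obstacles in case (a).*

**Theorem 2.** *For $Q=R$ and $N=2$, one has $A\not\equiv0$ for all $k_1,k_2>0$, all $V_1\neq V_2$, and all positions and phases.*

### 4.2 Poles of the radiation amplitude

For any $Q$ without a linear term, canonical or not, put

$$w=\prod_p(\kappa-\mu_p)^2\,\left(QM_{22}^2+\bar QM_{12}^2\right). \tag{4.5}$$

This is a polynomial in $\kappa$, whose coefficients are elements of $\mathcal A$ of charge one. Define

$$\Lambda_p=i(\partial_t+2V_p\partial_x)+\lambda_p\mu_p,\qquad \omega_p(\kappa)=(\kappa-\lambda_p)(\kappa-\mu_p),$$

so that $\Lambda_pe^{i\theta(\kappa)}=\omega_p(\kappa)e^{i\theta(\kappa)}$.

Consider the expansion (2.6) of $w$ on the half-line $(p,\pm)$. Each term has charge one, and $|E_p|$ is constant along the line. Hence the term with the monomial $\eta^a\bar\eta^{\,b}$ is an eigenfunction of $\Lambda_p$, with the *frequency*

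$$\sigma=\sum_{p'\ne p}\left[a_{p'}\,\omega_p(\kappa_{p'})-b_{p'}\,\omega_p(\bar\kappa_{p'})\right],\qquad 
\operatorname{Im}\sigma=\mp2\sum_{p'\neq p}(a_{p'}+b_{p'})\,k_{p'}|V_{p'}-V_p| . \tag{4.6}$$

Let $\Pi_L$ be the product of the commuting operators $\Lambda_p-\sigma$, over all half-lines and all monomials of degree less than $L$. Let $\Pi_L(\kappa)$ be the corresponding product of the polynomials $\omega_p(\kappa)-\sigma$. By Eq. (2.6), $\Pi_Lw=O(e^{-cL|X|})$ in the whole plane. Define

$$\widetilde w(\kappa)=\frac1{\Pi_L(\kappa)}\iint e^{-i\theta(\kappa)}\,\Pi_Lw\;dx\,dt . \tag{4.7}$$

The integral is holomorphic where $|\operatorname{Im}\kappa|$ and $|\operatorname{Im}\kappa^2|$ are less than $cL$. Integration by parts shows that $\widetilde w$ does not depend on $L$. It is therefore meromorphic in $\mathbb C$.

If $Q$ is canonical, integration by parts also gives $\widetilde w=A\prod_p(\kappa-\mu_p)^2$. If $Q=\mathcal LY$, then $\widetilde w=0$. Indeed, $Y\in\mathcal A$, so Eq. (2.9) gives

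$$w=(\partial_t+i\kappa^2)w_1+(\partial_x-i\kappa)w_2,$$

with $w_1,w_2$ of the same kind as $w$. The integrand of Eq. (4.7) is then the divergence of a decaying field. Consequently, *$A$ may be computed from any equivalent polynomial without a linear term.*

Label the solitons so that $V_1$ is the largest $V_p$. The tails on $(1,+)$ are then $E_2,\dots,E_N$. Select one term $f\eta^a\bar\eta^{\,b}$ on this half-line, with frequency $\sigma$, and a root $\kappa_*$ of $\omega_1(\kappa)=\sigma$. Call $\kappa_*$ *isolated* if it is not a root of $\omega_p(\kappa)-\sigma'$ for any other choice of half-line and monomial.

By Section 2.1, $f$ is a bounded function of definite charge $d$, and is a polynomial in $E_1,\bar E_1$ divided by a power of $1+z$. So $f$ equals $E_1^dh(z)$ if $d\ge0$, or $\bar E_1^{-d}h(z)$ if $d<0$, where $h$ is a finite sum

$$h=h_0+\sum_{l\ge1}h_l\,(1+z)^{-l}.$$

At $\kappa=\kappa_*$, the function $Z_0=e^{-i\theta}f\eta^a\bar\eta^{\,b}$ is annihilated by $\partial_t+2V_1\partial_x$. It is therefore a nonzero constant times $z^sh(z)$, for some exponent $s$. Put

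$$P=\sum_{l\ge1}h_l\prod_{j=1}^{l-1}\left(1-\frac sj\right). \tag{4.8}$$

**Lemma 4.** *If $\kappa_*$ is isolated, $s\notin\mathbb Z$ and $P\ne0$, then $\widetilde w$ has a pole at $\kappa_*$.*

*Proof.* Take $L$ large, set $\kappa=\kappa_*$, and write $\Pi_L=(\Lambda_1-\sigma)\Pi'$. The operator $\Pi'$ annihilates all the terms of all the expansions (2.6), except the selected one. Let $Z=e^{-i\theta}\Pi'(f\eta^a\bar\eta^{\,b})$. It depends only on $y$.

In $U_{1,+}$ we have $e^{-i\theta}\Pi'w=Z+O(e^{-|X|})$. In every other sector, $e^{-i\theta}\Pi'w=O(e^{-|X|})$. Both estimates hold on the two edges of $U_{1,+}$, along which $y\to\pm\infty$. So $Z$ decays exponentially in $|y|$. Now

$$e^{-i\theta}\,\Pi_Lw=i(\partial_t+2V_1\partial_x)\left(e^{-i\theta}\,\Pi'w\right).$$

Integrating along the lines of constant $y$, we find that the integral in Eq. (4.7) equals $(i/k_1)\int Z\,dy$.

Each factor $\Lambda_p-\sigma'$ of $\Pi'$ acts on $Z_0$ as $2ik_1(V_p-V_1)\partial_y+\omega_p(\kappa_*)-\sigma'$. Since $\kappa_*$ is isolated, $Z$ is a nonzero multiple of $Z_0$ plus a combination of its derivatives.

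Since $s\notin\mathbb Z$, the expansions of $Z_0$ in exponentials at $y=\pm\infty$ contain no constant term. On such functions, define the finite-part integral by inserting $e^{-\tau|y|}$ and continuing analytically to $\tau=0$. It annihilates derivatives, and it equals the ordinary integral for $Z$. Hence $\int Z\,dy$ is a nonzero multiple of

$$\text{f.p.}\int_0^\infty z^{s-1}h(z)\,dz=\sum_{l\ge1}h_l\,\mathrm B(s,l-s)=\frac{\pi P}{\sin\pi s}\ne0,$$

where $\mathrm B$ is Euler's beta function. As $\Pi_L(\kappa_*)=0$, the lemma follows. ∎

### 4.3 Effect of the second-order obstacle on a two-soliton solution

We prove Theorem 2. Let $\delta=V_1-V_2>0$, and select the term linear in $E_2$ on $(1,+)$.

Write $\varphi=\mathcal N/\det G$. Since $|\varphi|^2=\partial_x^2\log\det G$, Eq. (3.6) becomes $R=i|\varphi|^2\varphi\,\partial_x^2\log\mathcal N$. By Eq. (2.2), up to a constant factor,

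$$\mathcal N=g_1E_1+g_2E_2\left[1+\left(\frac{\lambda_2-\lambda_1}{\lambda_2-\mu_1}\right)^2z\right]+O(|E_2|^2).$$

To first order in the tail, $\partial_x^2\log\mathcal N=-(\lambda_1-\lambda_2)^2(1+z)\,g_2E_2/(g_1E_1)$. With Eq. (2.5), this gives

$$R=-i(\lambda_1-\lambda_2)^2k_1^2\,g_2E_2\operatorname{sech}^2y+O(|E_2|^2). \tag{4.9}$$

In particular, $\bar R$ has no term linear in $E_2$.

The frequency of the selected term is $\sigma=\omega_1(\lambda_2)$. Choose the root

$$\kappa_*=2V_1-\lambda_2 ,$$

which is the wave number of the tail of soliton 2 after reflection from soliton 1. Put $\nu=(\lambda_2-V_1)/k_1$. By Eqs. (2.5), (4.5) and (4.9), $Z_0$ is a nonzero constant times

$$e^{2i\nu y}\operatorname{sech}^2y\,(\nu+i\tanh y)^2 .$$

Thus $s=-i\nu$, which is not real because $\delta\ne0$. With $\chi=(1+z)^{-1}$, we may take $h=-4\chi(1-\chi)(s-1+2\chi)^2$. Eq. (4.8) then gives

$$P=-\tfrac43\,s\,(1-s^2)\neq0 . \tag{4.10}$$

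It remains to examine whether $\kappa_*$ is isolated. Put

$$X_1=\delta^2+k_1^2-k_2^2,\qquad X_2=\delta^2+k_2^2-k_1^2 .$$

By Eq. (4.6), with integers $a,b\ge0$, the frequencies are

$$(a-b)X_1\mp2i(a+b)\delta k_2\ \ \text{on }(1,\pm),\qquad (a-b)X_2\mp2i(a+b)\delta k_1\ \ \text{on }(2,\pm).$$

Also $\omega_1(\kappa_*)=X_1-2i\delta k_2$ and $\omega_2(\kappa_*)=4\delta^2-4i\delta k_2$. So $\kappa_*$ is isolated unless

$$X_1=0,\qquad\text{or}\qquad (a+b)k_1=2k_2\ \text{ and }\ (a-b)X_2=4\delta^2\ \text{ for some }a,b . \tag{4.11}$$

By Eq. (2.3), the reflection $x\to-x$ replaces $A(\kappa)$ by $A(-\kappa)/\Delta(-\kappa)^2$. It exchanges the faster and the slower soliton. It is therefore enough to exclude Eq. (4.11) for one of the two orderings of $k_1,k_2$.

First take $k_1\ge k_2$. Then $X_1>0$, $X_2\le\delta^2$, and $a+b$ must be 1 or 2. If $a+b=2$, then $X_2=\delta^2$ and $a-b=4$, which is impossible. If $a+b=1$, then $X_2=-4\delta^2$, and so $X_1=6\delta^2$.

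In this remaining case use the other ordering, for which $X_1=-4\delta^2$ and $X_2=6\delta^2$. Now Eq. (4.11) would require $a-b=2/3$. Thus Lemma 4 always applies, and $A\not\equiv0$. ∎

### 4.4 Effect of an obstacle of any order on an N-soliton solution

We prove the alternative of Theorem 1. A polynomial that vanishes on $N$-solitons has no linear term. So in case (a), $Q=\mathcal LY$ on $N$-solitons, and $A\equiv0$ by Section 4.2. Hence (a) excludes (b).

By Lemma 1, replace $Q$ by an equivalent polynomial without linear and cubic terms. If it is zero, (a) holds. Otherwise let $\hat Q$ be its lowest symbol, of degree $2m+1$ with $m\ge2$.

Consider multi-indices $a,b$ of length $N$ with $|a|=m+1$ and $|b|=m$. Require that exactly the first $\min(N,m+1)$ entries of $a$, and the first $\min(N,m)$ entries of $b$, be nonzero. In particular, $a_1,a_2,b_1,b_2\ge1$. Treat $\lambda_p$ and $\mu_p$ as independent complex variables. Denote by $(\lambda^a;\mu^b)$ the point at which the $u$'s are the $\lambda_p$ repeated $a_p$ times, and the $v$'s are the $\mu_p$ repeated $b_p$ times. With $K=\sum_p(a_p\lambda_p-b_p\mu_p)$,

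$$\Omega_{ab}\equiv\Omega_m(\lambda^a;\mu^b)=K^2-\sum_p\left(a_p\lambda_p^2-b_p\mu_p^2\right).$$

This is a rank-one perturbation of a form of rank at least four. It has rank at least three, so it is irreducible. There are two cases.

*Case 1: for some $a,b$, the polynomial $\hat Q(\lambda^a;\mu^b)$ does not vanish identically on $\Omega_{ab}=0$.* We show that (b) holds.

Select on $(1,+)$ the term with the monomial $\prod_{p\ge2}E_p^{a_p}\bar E_p^{b_p}$. Its coefficient has charge $a_1-b_1$. Let $j=\min(a_1,b_1)\ge1$. Since $z\propto e^{i(\lambda_1-\mu_1)x}$,

$$s=-j+\frac{K-\kappa}{\lambda_1-\mu_1}. \tag{4.12}$$

The equation $\omega_1(\kappa)=\sigma$ defines a quadric $\mathcal C$ in the space of $(\kappa,\lambda,\mu)$:

$$\kappa^2-\sum_p\left(a_p\lambda_p^2-b_p\mu_p^2\right)-(\lambda_1+\mu_1)(\kappa-K)=0 . \tag{4.13}$$

Restricted to the variables $\kappa,\lambda_2,\mu_2$, this form is $\kappa^2-a_2\lambda_2^2+b_2\mu_2^2$. Hence $\mathcal C$ is irreducible as well. By Section 2.1, $P$ is a rational function of $(\kappa,\lambda,\mu)$. Its denominator is a product of differences of the variables $\lambda_p,\mu_p$.

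Evaluate $P$ at the points of $\mathcal C$ with $\kappa=K$. By Eqs. (4.12) and (4.13), these are the points with $\Omega_{ab}=0$, and there $s=-j$. At $s=-j$, the product in Eq. (4.8) is $(-1)^j$ times the coefficient of $z^j$ in $(1+z)^{-l}$. Therefore $P$ equals $(-r)^{-j}$ times the Taylor coefficient of $\prod_{p\ge1}E_p^{a_p}\bar E_p^{b_p}$ in $w$.

This monomial has degree $2m+1$, the lowest degree present in $w$. By Eqs. (2.4) and (4.5), its coefficient is

$$\frac{(m+1)!\,m!}{a!\,b!}\;\prod_p\left[(K-\lambda_p)^2g_p^{a_p}\bar g_p^{\,b_p}\right]\hat Q(\lambda^a;\mu^b). \tag{4.14}$$

No nonzero linear form vanishes identically on the irreducible quadric $\Omega_{ab}=0$. So $P$ is finite and nonzero at a generic point of it. Hence $P\not\equiv0$ on $\mathcal C$.

Each way in which a hypothesis of Lemma 4 can fail now defines a proper subvariety of $\mathcal C$:

- For $P=0$, this has just been shown.
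- Each integer value of $s$ defines a hyperplane.
- For $p\ne1$, the polynomial $\omega_p(\kappa)-\sigma'$ is monic in $\kappa$, and its linear coefficient differs from that in Eq. (4.13).
- For another monomial on $(1,+)$, $\sigma'-\sigma$ is a nonzero polynomial in $(\lambda,\mu)$.

No coincidence occurs on $(1,-)$, where $\operatorname{Im}\sigma'\ge0>\operatorname{Im}\sigma$.

These countably many subvarieties have dimension less than $2N$. Their projections lie in algebraic hypersurfaces of the space of $(\lambda,\mu)$, each of which meets the physical set $\mu=\bar\lambda$ in a set of measure zero. None of them depends on the $c_p$. Outside them Lemma 4 gives a pole, so (b) holds.

*Case 2: for all $a,b$, the polynomial $\hat Q(\lambda^a;\mu^b)$ vanishes on $\Omega_{ab}=0$.* We show that the lowest part of $Q$ can be eliminated.

Write $v_j=v_j'+\tau$, with $\sum v_j'=0$. Then $\Omega_m$ is quadratic in $\tau$, with the constant leading coefficient $m^2+m$. Division gives

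$$\hat Q=i\Omega_m\hat Y+\hat Q_0,$$

where $\hat Q_0$ has degree at most one in $\tau$. By uniqueness of the division, $\hat Y$ and $\hat Q_0/i$ are real, symmetric and homogeneous.

The space of points $(\lambda^a;\mu^b)$ is invariant under translation of $\tau$. A generic line in this direction meets $\Omega_{ab}=0$ at two distinct points, and $\hat Q_0$ vanishes at both. Hence $\hat Q_0(\lambda^a;\mu^b)\equiv0$. As this holds for all $a,b$, the symbol $\hat Q_0$ vanishes whenever the $u$'s and the $v$'s each take at most $N$ distinct values.

Let $Q_0$ be the polynomial with this symbol, written with $\gamma_j$ in place of $D^j\varphi$. On a sequence of the form (2.8), it is a linear combination of values of $\hat Q_0$ at such points. Therefore $Q_0$ vanishes on all $N$-solitons.

The polynomial $Q-\mathcal LY-Q_0$ has the same $\widetilde w$ as $Q$, and it has no terms of degree $2m+1$ or less. Repeat the argument with it. The degree is bounded by the weight, so the process ends either in Case 1 or at zero. In the latter event (a) holds. ∎

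### 4.5 Obstacles that N solitons do not detect

It remains to prove the last two statements of Theorem 1.

Let $Q_0\ne0$ vanish on all $N$-solitons, and let $\hat Q_0$ be the symbol of its lowest part, of degree $2m+1$. By Eq. (2.4), $\hat Q_0$ vanishes whenever the $u$'s and the $v$'s each take at most $N$ values.

Divide the $u$'s into groups of equal variables, and likewise the $v$'s. Choose a grouping with the smallest total number of groups on which $\hat Q_0$ is not identically zero. One of the two sets then has at least $N+1$ groups. In particular, $m\ge N$.

By minimality, the restricted symbol vanishes when two groups of this set are merged. It does so to second order. Indeed, where the two groups coincide, symmetry makes the partial derivatives with respect to all their variables equal. The sum of these derivatives is zero, so each is zero.

The restricted symbol is thus divisible by the square of a Vandermonde determinant in at least $N+1$ variables. Its degree is at least $N(N+1)$. The weight of $Q_0$ therefore satisfies

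$$n+3\ge2N+1+N(N+1),\qquad\text{that is,}\qquad n\ge N^2+3N-2 . \tag{4.15}$$

In lower orders, case (a) forces $Q$ to be removable.

Conversely, for $j\ge0$ put

$$R_{N,j}=-i\,\bar\varphi^{\,N-1}\,\overline{D^j\varphi}\;\det\left(\gamma_{l+l'}\right)_{0\le l,l'\le N}. \tag{4.16}$$

By Eq. (2.8), this polynomial vanishes on $N$-solitons and on single solitons. Its order is $N^2+3N-2+j$. Its lowest symbol is a nonzero multiple of

$$\prod_{l<l'}(u_l-u_{l'})^2\cdot\sum_lv_l^{\,j}.$$

For $N\ge2$, the form $\Omega_N$ is irreducible and involves both sets of variables, so it divides neither factor. By Lemma 1, $R_{N,j}$ is an obstacle. ∎

The obstacle of Eq. (3.6) is $R_{1,0}$, the first member of this family.

## 5. Concluding remarks

The first obstacle of the perturbed NLS equation can be made canonical and shifted to the NIT, in whatever order it appears. Its driving term is confined to the collision, but its effect in general is not. For $\Gamma\ne0$, the second-order correction to every two-soliton collision contains a wave that decays exactly as $t^{-1/2}$ along all rays $x=2\kappa t$, $t>0$, apart from a discrete set.

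Theorem 1 also gives a sharp test of asymptotic integrability. Absence of radiation in $N$-soliton collisions, for an open set of amplitudes and velocities, implies an integrable NF through order $N^2+3N-3$. This is order 7 for two solitons, 15 for three and 25 for four. Eq. (4.16) shows that the test fails in the next order.

Several questions are not settled here. Apart from Theorem 2, we have not determined whether the exceptional set of measure zero contains collisions without radiation. Bound states of solitons with equal velocities are not treated. Neither are orders beyond the first obstacle, or error bounds at finite $\varepsilon$.

## Appendix

**Locality of the first obstacle in Eq. (3.4).** The argument adapts the bilocal deformations of [18].

Call a formal change of variable $\psi=\varphi+O(\varepsilon)$ *admissible* if it carries every $S_l$ to a series $\tilde S_l$ of local polynomials, and every $\int\rho_j\,dx$ to $\int\tilde\rho_j\,dx$ with $\tilde\rho_j$ a local series. The identity is admissible.

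Suppose that an admissible change carries an integrable NF to an equation that agrees with Eq. (3.1) through order $n-1$. Both equations are local, so their difference $Q$ in order $n$ is local. If $Q$ is an obstacle, we have Eq. (3.4).

Otherwise $Q=\mathcal LY+\alpha S_{n+2}$. Add $\varepsilon^n\alpha S_{n+2}$ to the NF. Continue the change of variable along the flow $d\psi/d\tau=\varepsilon^nY_\tau$, $0\le\tau\le1$, where $Y_\tau$ is Eq. (3.2) with $\rho_j$ and $S_l$ replaced by their current images. With primes denoting Fréchet derivatives, the images obey

$$\partial_\tau\tilde S=\varepsilon^n\left(Y_\tau'[\tilde S]-\tilde S'[Y_\tau]\right),\qquad 
\partial_\tau\!\int\tilde\rho\,dx=-\varepsilon^n\int\tilde\rho\,'[Y_\tau]\,dx . \tag{A.1}$$

The flows $\tilde S$ commute and conserve the $\tilde\rho$, because these properties survive a change of variable.

Consider a term $\tilde q_j\tilde S_l$ of $Y_\tau$. In the first equation, $\tilde q_j'[\tilde S]$ is a local flux. The undifferentiated $\tilde q_j$ multiplies the commutator of $\tilde S$ and $\tilde S_l$, which is zero. In the second equation, the undifferentiated $\tilde q_j$ multiplies $\tilde\rho\,'[\tilde S_l]$. This is the $x$-derivative of a local flux, so integration by parts removes $\tilde q_j$.

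Both right-hand sides are therefore local. They preserve the reality of coefficients required in Eq. (3.1), and they preserve weights if $\varepsilon$ is given weight $-1$. Because of the factor $\varepsilon^n$, Eq. (A.1) is solved by induction on the power of $\varepsilon$, and the new change of variable is admissible. It adds $\varepsilon^n\mathcal LY+O(\varepsilon^{n+1})$ to the image of $F_0$. The two equations now agree through order $n$, which completes the induction. ∎
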